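\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Open Problem}

\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{\,#1\,}{\,#2\,}_{\!q}}

\begin{document}

\title{Finite Field Matrix Channels with Arbitrary Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matrix channels of Silva, Kschischang and K\"otter, and of Blackburn and Claridge, model random linear network coding with $n$ packets of length $m$. They assume that the error matrix is uniformly distributed given its rank.

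We remove this assumption. The error is any matrix of rank at most $t$, chosen by an adversary who knows the code and has read $z$ linear combinations of the packets. The source and sink share no secret. For a fixed field and linearly growing parameters, we show that the capacity has the same leading term as for uniform errors if and only if $2t+z\leq n$ and $3t+2z\leq m$. We determine the leading term for all parameters when $z=0$. When $m\geq 2n$, we determine it for all $z$ outside an interval of length at most $n^2/(4(m-n))$. In all these cases the capacity is attained by codes with polynomial-time encoding and decoding.
\end{abstract}

\section{Introduction}

In random linear network coding~\cite{Ho}, a source sends $n$ packets, the rows of a matrix $X\in\bF_q^{n\times m}$, through a network whose nodes mix them linearly. If $t$ corrupt packets enter the network and the transfer matrix is invertible, the sink receives
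\[
Y=A(X+B),\qquad A\in\GL(n,q),\quad \rank(B)\leq t.
\]
The amount of information that can be sent depends on how $B$ is chosen.

Silva, Kschischang and K\"otter~\cite{SKK10} took $A$ to be uniform and $B$ to be uniform of rank $t$. This is the \emph{Additive Multiplicative Matrix Channel} (AMMC). Blackburn and Claridge~\cite{BC16} let the rank of $B$ follow any distribution, with $B$ still uniform given its rank. They showed that the resulting \emph{Gamma channels} have optimal inputs that are also uniform given rank, and they asked for asymptotic capacity bounds and for good coding schemes. They later found the leading term of the AMMC capacity for all parameters~\cite{BC22}, extending the case $m\geq 2n$ of~\cite{SKK10}. In $q$-ary symbols it is $F(r^*)$, where
\[
F(r)=\min\{r,n-t\}\max\{m-t-r,0\},\qquad r^*=\min\{n-t,(m-t)/2\}.
\]
Here $F(r)$ is, to leading order, the capacity when inputs are required to have rank $r$.

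Errors in a network need not be uniform, and the error-trapping codes of~\cite{SKK10} fail on structured errors, as is pointed out in~\cite{Tan}. A random change of basis restores uniformity, but it must be known at both ends and be independent of the errors. The other standard model, due to K\"otter and Kschischang~\cite{KK}, allows $B$ to depend arbitrarily on $X$. For $m\geq 2n$ it gives the much smaller rate $(n-2t)(m-n)$, in place of $(n-t)(m-n)$. We study the following channel, which interpolates between the two situations.

\begin{definition}
The \emph{limited-view matrix channel} with parameters $(n,m,t,z)$ has input $X\in\bF_q^{n\times m}$. An adversary chooses $L\in\bF_q^{z\times n}$ and is shown $LX$. The adversary then chooses $A\in\GL(n,q)$ and $B\in\bF_q^{n\times m}$ with $\rank(B)\leq t$. The output is $Y=A(X+B)$.
\end{definition}

A code of \emph{rate} $R$ sends a uniform message $\mu$, from a set of size $q^R$, in one use of the channel. The encoder may use private random choices. The adversary knows the code, may use randomness, and has no computational limits. The \emph{error probability} of a code is its probability of decoding incorrectly against the worst adversary. When $z=0$, the model covers every distribution of errors of rank at most $t$ that is independent of $X$.

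Throughout, $q$ is fixed, $0<t<\min\{n,m\}$ and $0\leq z\leq n$. We let $n\to\infty$ with the ratios $m/n$, $t/n$ and $z/n$ fixed.

\begin{definition}
The \emph{capacity} is $C=\gamma n^2$, where $\gamma$ is the supremum of the constants $\gamma'$ for which there are codes of rate at least $\gamma'n^2$ whose error probability tends to $0$.
\end{definition}

This adversary was introduced by Jaggi \emph{et al.}~\cite{Jaggi}, who showed that about $n-t$ packets can be delivered when $2t+z<n$. Yao, Silva, Jaggi and Langberg~\cite{Yao} weakened the condition to $t+z<n$. Li, Bitar, Jaggi and Zhang~\cite{Li} settled a version in which links are overwritten. These papers let the packet length tend to infinity for a fixed network, so that headers cost nothing; the header in~\cite{Yao} has length a high power of $n$. To our knowledge, the capacity has not been determined when $m$ is proportional to $n$. This is the regime of~\cite{SKK10,BC22}, in which the cost of not knowing $A$ and the row space of $B$ affects the leading term.

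To state our result, define $S(r)=(r-t)(m-r)$. For $m>2t$, put
\[
r_0=\begin{cases}
m/2&\text{if }m\leq 2(n-t),\\
\text{the smaller root of }(n-r)(m-r)=t(n-t)&\text{otherwise.}
\end{cases}
\]
This is the first point at which $F$ and $S$ agree, and it satisfies $\max\{t,r^*\}<r_0<n$ (Lemma~\ref{lem:FS}).

\begin{theorem}\label{thm:main}
If $m\leq 2t$, or if $z+t\geq n$ and $2t\geq n$, then $C=0$. Otherwise the following statements hold.
\begin{enumerate}
\item[(a)] If $z+t<r_0$, then $C=F(\max\{r^*,z+t\})$.
\item[(b)] If $r_0\leq z+t<n$ and $m\leq 2(n-t)$, then $C=m(m-2t)/4$.
\item[(c)] If $r_0\leq z+t<n$ and $m>2(n-t)$, then $F(n)\leq C\leq F(r_0)$.
\item[(d)] If $z+t\geq n$ and $m\geq 2z$, then $C=(n-2t)(m-z)$.
\end{enumerate}
In cases (a), (b) and (d), for every fixed $\epsilon>0$ there are codes of rate at least $C-\epsilon n^2$ with polynomial-time encoding and decoding. They are produced by a randomised polynomial-time algorithm that succeeds with probability $1-o(1)$. Their error probability is $q^{-\Omega(n)}$, except in case (a) with $2t+z\geq n$, where it can be made smaller than any prescribed inverse polynomial in $n$.
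\end{theorem}

Once a code has been produced, it is public and works against all adversaries. For $m\geq 2n$ the theorem reads as follows.
\[
\begin{array}{c|c}
\text{packets read}&\text{capacity}\\\hline
z\leq n-2t&(n-t)(m-n)\\
n-2t<z<r_0-t&(n-t)(m-2t-z)\\
r_0-t\leq z<n-t&\text{between }(n-t)(m-n-t)\text{ and }(n-t)(m-r_0-t)\\
z\geq n-t&\max\{n-2t,0\}(m-z)
\end{array}
\]
The first row is the AMMC capacity, and the last row with $z=n$ is the rate of~\cite{KK}. We do not determine the capacity in the third row. That range of $z$ has length at most $n-r_0=t(n-t)/(m-r_0)$, and the ratio of our two bounds there is $1+O(n^2/m^2)$.

Two consequences hold for all values of the parameters.

\begin{corollary}\label{cor:iff}
The capacity equals the AMMC capacity $F(r^*)$ if and only if $2t+z\leq n$ and $3t+2z\leq m$. Otherwise it is strictly smaller.
\end{corollary}

\begin{corollary}\label{cor:blind}
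Let $z=0$. Then
\[
C=\begin{cases}
F(r^*)&\text{if }2t\leq n\text{ and }3t\leq m,\\
\min\{t,n-t\}\max\{m-2t,0\}&\text{otherwise.}
\end{cases}
\]
This is attained by polynomial-time codes for every message, even if the adversary knows the message.
\end{corollary}

So the uniformity assumption can be dropped at no cost exactly when $t\leq\min\{n/2,m/3\}$. The threshold $2t+z=n$ of~\cite{Jaggi}, which disappears for long packets by~\cite{Yao}, is a real threshold for short packets.

The formulas have a simple explanation. An adversary who reads $r-t$ packets and injects $t$ more can imitate a second codeword of rank $r$. So an input of rank $r\leq z+t$ must reveal its message in $r-t$ packets, and these carry about $S(r)$ symbols. The source must either accept this bound, or use rank greater than $z+t$ even when $F$ favours a smaller rank.

Our upper bounds use symmetrisation, a standard method for arbitrarily varying channels~\cite{CN}; an imitation attack on a particular network code appears in~\cite[\S VIII]{Yao}. Our codes follow the strategy of list decoding and then authenticating~\cite{Langberg,GS}, and they prune a linear list with a pseudorandom subcode, as in~\cite{GW}. The analysis uses the adversary's uncertainty about the codeword, as in~\cite{DJL,Li}, together with a rank test related to that of~\cite{Yao}. The main new difficulty arises when $2t+z\geq n$. The input must then have rank greater than $n-t$, so the sink loses dimensions as well as gaining them, and decoding is no longer a linear problem. We overcome this by drawing the surplus dimensions from a polynomial-size family, in such a way that the rest of the codeword hides the choice from the adversary.

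Section~\ref{sec:prelim} collects preliminary results. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:codes} constructs the codes. Section~\ref{sec:proof} deduces the results above, and Section~\ref{sec:conc} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

This section contains the counting and probability estimates that we need. We write $\row(X)$ for the row space of $X$. Implied constants depend only on $q$ and the ratios of the parameters, unless a dependence on a fixed $\epsilon$ is evident.

We use the following standard facts freely; see~\cite[Lemma 4]{KK} for the first.
\begin{itemize}
\item The number $\qbinom{a}{b}$ of $b$-dimensional subspaces of $\bF_q^a$ lies between $q^{b(a-b)}$ and $4q^{b(a-b)}$.
\item For $a\geq b$, a uniform $a\times b$ matrix has rank $b$ with probability at least $\max\{1/4,1-q^{b-a}\}$.
\item A uniform $a\times a$ matrix has rank at most $a-k$ with probability at most $4q^{-k^2}$. (Take a union bound over $k$-dimensional subspaces of the kernel.)
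\end{itemize}

\begin{lemma}\label{lem:FS}
The function $F$ increases on $[0,r^*]$ and strictly decreases on $[r^*,m-t]$. If $m>2t$, then $\max\{t,r^*\}<r_0<\min\{n,m-t\}$. Moreover, in this case $F>S$ on $[0,r_0)$, we have $F(r_0)=S(r_0)$, and $S$ increases on $[0,r_0]$.
\end{lemma}
\begin{proof}
The first statement is clear from the definition. We have
\[
\min\{r,n-t\}(m-t-r)-S(r)=\begin{cases}
t(m-2r)&\text{if }r\leq n-t,\\
(n-r)(m-r)-t(n-t)&\text{if }r\geq n-t.
\end{cases}
\]
If $m\leq 2(n-t)$, the first zero is $m/2$. Otherwise, the quadratic in the second line is positive at $t$ and at $n-t$, and is negative at $\min\{n,m\}$. So $\max\{t,n-t\}<r_0<\min\{n,m\}$. In both cases the difference is positive before $r_0$, and $S(r_0)>0$, which forces $r_0<m-t$. Finally, $F\leq(m-t)^2/4=S((m+t)/2)$ everywhere. Hence $r_0\leq(m+t)/2$, and $S$ increases on $[0,r_0]$.
\end{proof}

Our encoders multiply by a private random matrix $G$. The next lemma limits what an adversary who knows $LG$ can achieve.

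\begin{lemma}\label{lem:view}
Let $G\in\bF_q^{n\times r}$ be uniform and let $L\in\bF_q^{z\times n}$ have rank $z$.
\begin{enumerate}
\item[(i)] Let $B$ be a function of $LG$ with $\rank(B)\leq t$, and let the rows of $J$ be a basis of the left kernel of $B$. Let $G_1$ consist of the first $h$ columns of $G$, and put $\kappa=h-\rank(JG_1)$. Then
\[
\bE(q^\kappa-1)\leq q^{t+z-n}+q^{t+h-n}.
\]
\item[(ii)] Let $\Delta$ and $E$ be fixed matrices with $\rank(\Delta)\geq b+k$, where $b+k\leq n-z$. Given any value of $LG$, the probability that $\rank(G\Delta+E)\leq b$ is at most $4q^{-k^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The number $q^\kappa-1$ counts the column vectors $v\neq0$ such that $G_1v$ is in the column space of $B$. Fix $LG$. There are at most $q^t|\ker LG_1|$ pairs $(v,v')$ with $v\neq 0$, with $v'$ in this column space, and with $LG_1v=Lv'$. For each pair, $G_1v=v'$ with probability $q^{z-n}$. Now use $\bE|\ker LG_1|\leq 1+q^{h-z}$.

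(ii) Extend $L$ to an invertible matrix by adding rows $L'$. Then $L'G$ is uniform and independent of $LG$. So $L'(G\Delta+E)$ has a uniform square submatrix of order $b+k$.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $(\xi_c)_{c\in\cC}$ be $\{0,1\}$-valued random variables, where $\cC$ is finite. Suppose that any product of $i\leq 2j$ distinct ones has expectation at most $p^i$. Let $\cC'\subseteq\cC$ have size at most $\beta$. Let $w:\cC'\times\cC\to[0,1]$ satisfy $w(c,c)=0$ and
\[
\sum_{c'}w(c,c')\leq\ell\ \text{ for all }c,\qquad \sum_{c}w(c,c')\leq\eta\beta\ \text{ for all }c'.
\]
Then, with probability at least $1-q^{-j}$,
\[
Z:=\sum_{c,c'}w(c,c')\xi_c\xi_{c'}\leq q\,(p^2\beta\ell+2jp\eta\beta+2j\ell).
\]
\end{lemma}
\begin{proof}
Expand $Z^j$ as a sum over sequences of $j$ pairs $(c,c')$ with $c\neq c'$. The expectation of a term is at most the product of its weights times $p^i$, where $i$ is the number of distinct entries.

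Fix all pairs before a given position, and call their entries old; there are at most $2j$ of them. Sum over the next pair, with a factor $p$ for each new entry. Pairs with two new entries contribute at most $p^2\beta\ell$. Pairs with $c$ new and $c'$ old contribute at most $2jp\eta\beta$. Pairs with $c$ old contribute at most $2j\ell$. So $\bE Z^j\leq(p^2\beta\ell+2jp\eta\beta+2j\ell)^j$, and Markov's inequality applies.
\end{proof}

\section{Upper bounds on the capacity}\label{sec:upper}

This section describes attacks that apply to every code, including codes whose inputs have varying rank.

In each attack, the adversary chooses $Q$ and $A$ uniformly and independently from $\GL(n,q)$, and takes $L$ to be the first $z$ rows of $Q$. Write $T=QX$ and $U=\row(X)$. Given $\mu$ and $U$, the matrix $T$ is uniform among those with row space $U$. The adversary sees the first $z$ rows of $T$, and can add any matrix $B'$ of rank at most $t$ to $T$ by taking $B=Q^{-1}B'$. The output is uniform among the matrices with row space $V=\row(T+B')$. We may therefore regard the decoder as a random function of $V$.

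The first lemma is a one-shot form of the bound for inputs of fixed rank in~\cite{BC22}.

\begin{lemma}\label{lem:noise}
Suppose that the adversary adds independent uniform vectors to the first $t$ rows of $T$. Let $I$ be a set of ranks and let $1\leq k\leq n$. The probability that $\rank(X)\in I$ and decoding is correct is at most
\[
q^{-k}+q^{-R+\max_{r\in I}F(r)+O(kn)}.
\]
\end{lemma}
\begin{proof}
Write $r=\dim U$, $v=\dim V$ and $i=\dim(U\cap V)$. The space $U+V$ is spanned by $U$ and $t$ uniform vectors. So, except with probability at most $q^{-k}$,
\begin{equation}\label{eq:typical}
r+v-i=\dim(U+V)\geq\min\{m,r+t\}-k.
\end{equation}
Assume~\eqref{eq:typical}. If $r+t\leq m$, then $i\leq\min\{r,n-t+k\}$ and $m-r-v+i\leq m-t-r+k$. If $r+t>m$, then $m-r-v+i\leq k$. In both cases
\[
i(m-r-v+i)\leq F(r)+O(kn).
\]

Given $\mu$ and $U$, the distribution of $V$ is invariant under the stabiliser of $U$ in $\GL(m,q)$. This group is transitive on the subspaces with given $v$ and $i$. By~\cite[Corollary 2.4]{BC16}, the number of these subspaces is
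\[
N_{r,v,i}=q^{(v-i)(r-i)}\qbinom{m-r}{v-i}\qbinom{r}{i}\geq q^{(v-i)(m-v)+i(r-i)}.
\]
Let $\mathcal{E}$ be the event that $r\in I$ and~\eqref{eq:typical} holds. The probability that $\mathcal{E}$ occurs and decoding is correct is at most
\[
q^{-R}\sum_V\max_\mu\Pr(V,\mathcal{E}\mid\mu)\leq q^{-R}\sum_{r,v,i}\qbinom{m}{v}N_{r,v,i}^{-1}\leq 4q^{-R}\sum_{r,v,i}q^{i(m-r-v+i)}.
\]
The last two sums are over the at most $(n+1)^3$ triples allowed by $\mathcal{E}$, and the lemma follows.
\end{proof}

In the next lemma, $T$ may first be changed by invertible row operations chosen by the adversary.

\begin{lemma}\label{lem:sym}
Let $\sigma$ be a random variable known to the adversary, and let $\mathcal{E}$ be an event. Suppose that the adversary draws a fresh pair $(\mu',T')$ from the distribution of $(\mu,T)$ given $\sigma$ and $\mathcal{E}$. Suppose also that, on $\mathcal{E}$, the conditional distribution of $V$ is unchanged when $(\mu,T)$ and $(\mu',T')$ are swapped. Then the error probability is at least
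\[
\frac12\Big(\Pr(\mathcal{E})-\sum_\sigma\max_\mu\Pr(\mu,\sigma,\mathcal{E})\Big).
\]
\end{lemma}
\begin{proof}
Given $\sigma$ and $\mathcal{E}$, the two pairs are independent and identically distributed. So the decoder's output $\hat\mu$ satisfies $\Pr(\mathcal{E},\hat\mu=\mu)=\Pr(\mathcal{E},\hat\mu=\mu')$. Hence
\[
2\Pr(\mathcal{E},\hat\mu=\mu)\leq\Pr(\mathcal{E})+\Pr(\mathcal{E},\mu=\mu').
\]
The last term is $\sum_{\sigma,\mu}\Pr(\mu,\sigma,\mathcal{E})\Pr(\mu\mid\sigma,\mathcal{E})$, which is at most the sum in the statement.
\end{proof}

If $\sigma$ takes a value incompatible with $\mathcal{E}$, the adversary simply adds nothing.

\begin{theorem}\label{thm:upper}
Put $r_1=\min\{z+t,r_0\}$ if $m>2t$, and $r_1=t$ otherwise. Put $\hat r=\max\{r^*,r_1\}$. Then $C\leq F(\hat r)$.
\end{theorem}
\begin{proof}
Suppose that there are codes of rate $R\geq F(\hat r)+\gamma n^2$ with error probability $o(1)$, where $\gamma>0$. Let $k=\lceil\epsilon n\rceil$, where $\epsilon>0$ is fixed and small compared with $\gamma$.

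For $r>r_1-k$ we have $F(r)\leq F(\hat r)+O(kn)$. So Lemma~\ref{lem:noise} shows that $\Pr(\rank(X)>r_1-k)=o(1)$. Hence, for large $n$, there is an integer $r'\leq r_1-k$ such that $r'-k<\rank(X)\leq r'$ with probability at least $\epsilon/4$.

Put $z'=\max\{r'+k-t,0\}$, so that $z'\leq z$. Let $\sigma$ be the matrix formed by the first $z'$ rows of $T$. Let $\mathcal{E}$ be the event that
\[
r'-k<\rank(T)\leq r'\quad\text{and}\quad\rank(T)-\rank(\sigma)\leq t.
\]
Given $U$, the rows of $T$ are independent uniform vectors of $U$, conditioned on an event of probability at least $1/4$. If $t<\dim U\leq r'$, then $z'$ independent uniform vectors of $U$ span at least $\dim U-t$ dimensions, except with probability at most $q^{-k}$. Thus $\Pr(\mathcal{E})\geq(1-4q^{-k})\epsilon/4$.

For the same reason, each value of $\sigma$ has probability at most $4q^{-z'\dim U}$ given $\mu$ and $U$. So
\[
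\sum_\sigma\max_\mu\Pr(\mu,\sigma,\mathcal{E})\leq 4q^{-R+z'(m-r'+k)}.
\]
If $z'>0$, then $m>2t$, and Lemma~\ref{lem:FS} gives
\[
z'(m-r'+k)\leq S(r'+k)+2kn\leq S(r_1)+2kn\leq F(\hat r)+2kn.
\]
The sum is therefore $o(1)$, whether or not $z'>0$.

The adversary draws $T'$ as in Lemma~\ref{lem:sym}, chooses a projection $\Pi$ of $\bF_q^m$ onto $\row(\sigma)$, and adds $B'=T'(I_m-\Pi)$. This matrix has rank $\rank(T')-\rank(\sigma)\leq t$, and its first $z'$ rows are zero. So $V$ contains $\row(\sigma)$, which contains the rows of $T'\Pi$. Hence
\[
V=\row(\sigma)+\row(T+T'),
\]
which is symmetric in $T$ and $T'$. By Lemma~\ref{lem:sym} the error probability is at least $\epsilon/8-o(1)$, a contradiction.
\end{proof}

When $z+t\geq n$, the adversary can see enough rows to overwrite some of them.

\begin{theorem}\label{thm:upper2}
Suppose that $z+t\geq n$. If $2t\geq n$, then $C=0$. If $2t<n$ and $m\geq 2z$, then $C\leq(n-2t)(m-z)$.
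\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:sym} with $\mathcal{E}$ the certain event.

Suppose that $2t\geq n$, and let $\sigma$ be constant. The adversary overwrites the first $n-t$ rows of $T$ with the last $n-t$ rows of $T'$, and adds uniform vectors to the next $2t-n$ rows. Then $V$ is spanned by the last $n-t$ rows of $T$, the last $n-t$ rows of $T'$, and some independent uniform vectors. So the error probability is at least $(1-q^{-R})/2$.

Now suppose that $2t<n$, so that $t<z$. Let $\rho$ be the rank of the first $z$ rows of $T$. The adversary applies to these rows an invertible row operation, chosen uniformly from those that make rows $\rho+1,\dots,z$ zero. We continue to write $T$ for the result. Put
\[
e=\max\{\rho+n-z-2t,0\}\leq\rho,
\]
and let $\sigma$ consist of $\rho$ and the first $e$ rows of $T$. Let $W(T)$ be the span of rows $e+t+1,\dots,n$. Its dimension is at most $\max\{\rho-e-t,0\}+n-z\leq t$.

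Rows $e+1,\dots,e+t$ are visible, since $e+t\leq\max\{\rho,t\}\leq z$. The adversary overwrites them with a spanning set of $W(T')$. Then $V$ is spanned by the first $e$ rows, $W(T)$ and $W(T')$, so it is symmetric.

Given $\mu$, $U$ and $\rho$, the distribution of $T$ is still invariant under the stabiliser of $U$. So its first $e$ rows form a uniform linearly independent $e$-tuple in $U$. As $\dim U\geq\rho$, each tuple has probability at most $4q^{-e\rho}$. Hence
\[
\sum_\sigma\max_\mu\Pr(\mu,\sigma)\leq 4q^{-R}\sum_{\rho=0}^z q^{e(m-\rho)}\leq 4(n+1)q^{-R+(n-2t)(m-z)},
\]
because $e(m-\rho)$ is non-decreasing in $\rho$ for $\rho\leq z\leq m/2$. The theorem follows from Lemma~\ref{lem:sym}.
\end{proof}

\section{Codes for the limited-view channel}\label{sec:codes}

This section gives three constructions. In each of them, the encoder selects a matrix $D\in\bF_q^{r\times M}$, where $M=m-r$, and sends
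\[
X=G\,[\,I_r\ \ D\,]
\]
for a private uniform matrix $G\in\bF_q^{n\times r}$. The decoder uses only $V=\row(Y)=\row(X+B)$, so $A$ plays no part. We may assume that the adversary is deterministic and that $L$ has rank $z$. For fixed $D$, the matrix $B$ is then a function of $LG$, so Lemma~\ref{lem:view} applies.

Write $U_D=\row[\,I_r\ \ D\,]$. We always have
\begin{equation}\label{eq:contain}
\row(JX)\subseteq V\subseteq U_D+\row(B),
\end{equation}
with $J$ as in Lemma~\ref{lem:view}. For any $D'$, the matrix $H_{D'}=\left[\begin{smallmatrix}-D'\\ I_M\end{smallmatrix}\right]$ has left kernel $U_{D'}$. Hence
\begin{equation}\label{eq:test}
\dim(V+U_{D'})-r=\dim V-\dim(V\cap U_{D'})=\rank\big(G(D-D')+BH_{D'}\big).
\end{equation}

\subsection{Randomised Gabidulin codes}

We use the following result of~\cite{KK,SKK08}. For $1\leq\delta\leq r\leq M$, there is an explicit linear space of $q^{M(r-\delta+1)}$ matrices $D\in\bF_q^{r\times M}$ such that $D$ can be recovered in polynomial time from any $V$ with $\dim(U_D+V)-\dim(U_D\cap V)<\delta$.

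\begin{lemma}\label{lem:gab}
Let $\kappa_0\geq0$ and $r$ be integers with $t+\kappa_0<r\leq m/2$. There is a polynomial-time code of rate $(r-t-\kappa_0)(m-r)$ with error probability at most $q^{-\kappa_0}(q^{t+z-n}+q^{t+r-n})$.
\end{lemma}
\begin{proof}
Take $\delta=t+\kappa_0+1$, and define $\kappa$ as in Lemma~\ref{lem:view}(i) with $h=r$. By~\eqref{eq:contain}, we have $\dim(U_D+V)\leq r+t$ and $\dim(U_D\cap V)\geq r-\kappa$. So decoding succeeds unless $\kappa>\kappa_0$. Markov's inequality bounds the probability of this event.
\end{proof}

\subsection{The main construction}

Let $h,k\geq1$ and $d\geq0$ be integers. Put $r=h+d$ and $M=m-r$, and suppose that
\begin{gather}
\max\{h,z\}+t+k\leq n,\label{eq:C1}\\
z+t+2k\leq r\leq M+z,\label{eq:C2}\\
(z+k)M+2k^2\leq h(M-t).\label{eq:C3}
\end{gather}
These imply that $M>t$, $h>z+k$ and $d<M$. Let $K=1$ if $d=0$, and let $1\leq K\leq q^M$ otherwise. Define
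\[
g=k^2,\quad N=h(M-t)-g,\quad N_0=(z+k)M+g,\quad a=\lceil 2nm/g\rceil,\quad j=n^2+4nm.
\]
By~\eqref{eq:C3}, $N_0\leq N$. We write $y\in\bF_q^N$ as $y=(\tau,u_0,u_1)$, where the parts have lengths $g$, $N_0-g$ and $N-N_0$. The code has three public ingredients.
\begin{itemize}
\item A uniformly random linear map $\varphi:\bF_q^N\to\bF_q^{h\times M}$.
\item Matrices $\Psi_1,\dots,\Psi_K\in\bF_q^{d\times M}$ whose pairwise differences have rank $d$. We take the first $d$ rows of the matrices of multiplication by $K$ distinct elements of $\bF_{q^M}$.
\item A random function $f:\{1,\dots,K\}\times\bF_q^{N-g}\to\bF_q^g$, independent of $\varphi$, whose values are uniform and $2j$-wise independent. We embed the domain in an extension field of degree at least $g$, evaluate a random polynomial of degree less than $2j$, and keep $g$ coordinates.
\end{itemize}

Let $\cC=\{1,\dots,K\}\times\bF_q^N$. For $c=(s,y)\in\cC$, put
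\[
D(c)=\begin{bmatrix}\varphi(y)\\ \Psi_s\end{bmatrix}.
\]
We say that $c$ is \emph{valid} if $\tau=f(s,u_0,u_1)$.

The message is $(u_0,u_1)$. The encoder picks $s$ uniformly, forms the corresponding valid $c$, and uses $D=D(c)$.

The decoder computes $V_s=V+\row[\,0\ \ I_d\ \ \Psi_s\,]$ for each $s$, and forms the list
\[
\cL(V)=\{c=(s,y)\in\cC:\ \dim V_s\leq r+t\ \text{ and }\ U_{D(c)}\subseteq V_s\}.
\]
For each $s$, this is a system of linear equations in $y$. If the list has exactly one valid element, the decoder outputs its message.

\begin{lemma}\label{lem:phi}
With probability at least $1-2q^{-nm}$, the map $\varphi$ has the following properties.
\begin{enumerate}
\item[(i)] For every $V$, we have $|\cL(V)|\leq Kq^a$.
\item[(ii)] Let $b\in\{z,z+k\}$ and let $P\in\bF_q^{b\times h}$ have rank $b$. For fixed $u_1$, at most $q^{N_0-bM+a}$ pairs $(\tau,u_0)$ give any one value of $P\varphi(y)$.
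\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix a $t$-dimensional subspace $W$ of $\bF_q^M$. The probability that there are $a$ linearly independent vectors $y$ with $\row(\varphi(y))\subseteq W$ is at most $q^{aN-ah(M-t)}=q^{-ag}\leq q^{-2nm}$. There are at most $q^{nm}$ choices for $W$. So, except with probability $q^{-nm}$, this happens for no $W$.

Now suppose that $(s,y)\in\cL(V)$. Then $V_s$ projects onto the first $r$ coordinates, so $\{v\in\bF_q^M:(0,v)\in V_s\}$ has dimension at most $t$. If also $(s,y')\in\cL(V)$, then the rows of $\varphi(y-y')$ lie in this space. So each $s$ contributes at most $q^a$ elements.

(ii) Let $b=z+k$. The map $(\tau,u_0)\mapsto P\varphi(\tau,u_0,0)$ is a uniform linear map from $\bF_q^{N_0}$ to $\bF_q^{b\times M}$. The probability that $a$ independent linear functionals vanish on its image is at most $q^{abM-aN_0}=q^{-ag}$. There are at most $q^{nm}$ choices for $P$. So, except with probability $q^{-nm}$, all these images have codimension less than $a$. The case $b=z$ follows by extending $P$ to a matrix of rank $z+k$.
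\end{proof}

From now on, fix a map $\varphi$ with these properties. The adversary's view is
\[
x=LX=[\,P\ \ PD(c)\,],\qquad\text{where }P=LG.
\]
Write $P=[\,P_1\ \ P_2\,]$, where $P_1$ has $h$ columns. We call $x$ \emph{good} if $\rank(P_1)=z$.

Fix $L$, a good view $x$, a matrix $B$, and a value of $u_1$. Let $\cC_x$ be the set of all $c\in\cC$, valid or not, that have this value of $u_1$ and satisfy $x=[\,P\ \ PD(c)\,]$. For each $s$, membership of $\cC_x$ prescribes $P_1\varphi(y)$. So, by Lemma~\ref{lem:phi}(ii), each $s$ contributes at most $\beta/K$ elements, where
\[
\beta=Kq^{N_0-zM+a}.
\]
For $c\in\cC_x$ and $c'\neq c$, let $w(c,c')$ be the probability that $c'\in\cL(V)$ when $D(c)$ is used and $B$ is added, given that $LG=P$. Put $w(c,c)=0$. Note that $w$ does not depend on $f$.

The next lemma is the key step. It says that the adversary cannot reliably place any chosen false codeword on the list.

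\begin{lemma}\label{lem:key}
For every $c'\in\cC$ we have $\sum_{c\in\cC_x}w(c,c')\leq\eta\beta$, where $\eta=8q^{-g}$ if $d=0$, and $\eta=8q^{-g}+1/K$ otherwise.
\end{lemma}
\begin{proof}
Write $c'=(s',y')$, and put $\Delta=D(c)-D(c')$. If $c'\in\cL(V)$, then $V+U_{D(c')}\subseteq V_{s'}$ has dimension at most $r+t$. By~\eqref{eq:test}, this implies that $\rank(G\Delta+BH_{D(c')})\leq t$. If $\rank(\Delta)\geq t+k$, then Lemma~\ref{lem:view}(ii) and~\eqref{eq:C1} give $w(c,c')\leq 4q^{-g}$. Such elements $c$ contribute at most $4q^{-g}\beta$ in total.

It remains to count the elements $c=(s,y)\in\cC_x$ with $\rank(\Delta)<t+k$. When $d>0$, at most $\beta/K$ of them have $s=s'$. So assume that $d=0$ or $s\neq s'$.

By~\eqref{eq:C2}, the left kernel of $\Delta$ has dimension at least $z+k$. It meets $\{0\}\oplus\bF_q^d$ trivially, because $\Psi_s-\Psi_{s'}$ has rank $d$. So its projection to $\bF_q^h$ also has dimension at least $z+k$. Fix a complement to $\row(P_1)$ in $\bF_q^h$, and fix a basis of each $k$-dimensional subspace of this complement. The projected kernel meets the complement in at least $k$ dimensions. Hence
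\[
[\,E_1\ \ E_2\,]\,\Delta=0
\]
for some $E_1\in\bF_q^{k\times h}$ whose rows are one of the fixed bases, and some $E_2\in\bF_q^{k\times d}$. The number of choices for $(E_1,E_2)$ is at most
\[
4q^{k(h-z-k)+kd}=4q^{k(r-z-k)}.
\]
Once $s$, $E_1$ and $E_2$ are chosen, both $P_1\varphi(y)$ and $E_1\varphi(y)$ are prescribed. The rows of $P_1$ and $E_1$ are linearly independent, so Lemma~\ref{lem:phi}(ii) leaves at most $q^{N_0-(z+k)M+a}$ choices for $y$. The number of elements we are counting is thus at most
\[
4\beta q^{k(r-z-k-M)}\leq 4q^{-g}\beta,
\]
by~\eqref{eq:C2}. Adding the contributions proves the lemma.
\end{proof}

\begin{theorem}\label{thm:code}
The code has rate $h(M-t)-2k^2$. With probability at least $1-3q^{-nm}$ over $\varphi$ and $f$, it is encoded and decoded in time $Kq^a\,\mathrm{poly}(n)$, and its error probability is at most
\[
3q^{-k}+q^{a+1}\big(Kq^{a-g}+2j\eta+2jq^{-kM}\big).
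\]
This bound holds for each fixed $u_1$, even if $u_1$ is known to the adversary.
\end{theorem}
\begin{proof}
The rate is $N-g$, and the running time follows from Lemma~\ref{lem:phi}(i).

Let $\xi_c$ be the indicator that $c$ is valid. Two elements that differ only in $\tau$ are never both valid. So these variables satisfy the hypothesis of Lemma~\ref{lem:moment} with $p=q^{-g}$. By Lemmas~\ref{lem:phi}(i) and~\ref{lem:key}, that lemma applies to $\cC_x$ and $w$, with $\ell=Kq^a$. There are at most $q^{n^2+3nm}$ choices for $(L,x,B,u_1)$. So, with probability at least $1-q^{-nm}$ over $f$, we have
\begin{equation}\label{eq:Z}
\sum_{c\in\cC_x}\sum_{c'\in\cC}w(c,c')\xi_c\xi_{c'}\leq qp\beta\Big(p\ell+2j\eta+\frac{2j\ell}{p\beta}\Big)
\end{equation}
for all these choices with $x$ good. Fix such an $f$, a value of $u_1$, and an adversary.

We first show that the transmitted element $c=(s,y)$ is usually on the list. By~\eqref{eq:contain}, $V_s\subseteq U_{D(c)}+\row(B)$, so $\dim V_s\leq r+t$. By Lemma~\ref{lem:view}(i) and~\eqref{eq:C1}, we have $\rank(JG_1)=h$ except with probability at most $2q^{-k}$. Modulo $\row[\,0\ \ I_d\ \ \Psi_s\,]$, the matrix $JX$ equals $JG_1[\,I_h\ \ 0\ \ \varphi(y)\,]$. So when $\rank(JG_1)=h$, we have $U_{D(c)}\subseteq V_s$ and hence $c\in\cL(V)$.

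The view fails to be good with probability at most $q^{z-h}\leq q^{-k}$.

Finally, we bound the probability that the view is good and the list contains another valid element. For each valid $c\in\cC_x$, the probability that $c$ is used and $x$ is seen is $q^{-zr}/(Kq^{N_0-g})$. There are at most $q^{zm}$ views, and each determines $B$. So the required probability is at most the right side of~\eqref{eq:Z} multiplied by
\[
\frac{q^{zm-zr}}{Kq^{N_0-g}}=\frac{q^a}{p\beta}.
\]
Since $p\ell=Kq^{a-g}$ and $\ell/(p\beta)=q^{-kM}$, the theorem follows.
\end{proof}

\subsection{Inputs of full rank}

Our last construction gives the lower bound in Theorem~\ref{thm:main}(c). We make no claim about its efficiency.

\begin{theorem}\label{thm:full}
If $z+t<n$, then $C\geq F(n)$.
\end{theorem}
\begin{proof}
We may assume that $m>n+t$. Put $r=n$, $M=m-n$, $k=\lceil\epsilon n\rceil$ and $b=t+2k$. Take $\epsilon$ small enough that $b<\min\{n-z,M\}$ with a margin linear in $n$. In particular, $b<m/2$.

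Select each $D\in\bF_q^{n\times M}$ independently with probability $p=q^{-b(m-b)-k}$. Then discard every selected matrix that is within rank distance $b$ of another. At most $4q^{b(m-b)}$ matrices have rank at most $b$, so each selected matrix is discarded with probability at most $4q^{-k}$. With probability $1-o(1)$, at least $pq^{nM}/2$ matrices remain. They form a code of rate at least
\[
(n-b)(M-b)-k-1=F(n)-O(kn).
\]

The decoder lists the matrices $D'$ with $\dim(V\cap U_{D'})\geq n-t-k$, and looks for a unique codeword among them. By~\eqref{eq:contain}, the transmitted $D$ is listed whenever $\rank(G)\geq n-k$, which has probability $1-o(1)$. Choosing first an $(n-t-k)$-dimensional subspace of $V\cap U_{D'}$, we see that the list has size at most
\[
4q^{(t+k)(n-t-k)}q^{(t+k)M}\leq 4q^{b(m-b)}=4q^{-k}/p.
\]

Fix $D$, $L$, $LG$ and $B$. If $\rank(D-D')>b$, let $w(D')$ be the conditional probability that $D'$ is listed; otherwise put $w(D')=0$. For a listed $D'$, the rank in~\eqref{eq:test} is at most $t+k$. So $w(D')\leq 4q^{-k^2}$ by Lemma~\ref{lem:view}(ii).

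Let $Z$ be the sum of $w(D')$ over the selected $D'$, and let $j=n^2+4nm$. Expanding as in Lemma~\ref{lem:moment}, we find that
\[
\bE Z^j\leq\big(4q^{-k}+4jq^{-k^2}\big)^j.
\]
There are at most $q^{4nm}$ choices for $(D,L,LG,B)$. By Markov's inequality, with probability $1-o(1)$ we have $Z\leq q(4q^{-k}+4jq^{-k^2})$ for all of them. The error probability of the code is then $o(1)$. Now let $\epsilon\to0$.
\end{proof}

\section{The capacity}\label{sec:proof}

We now combine the upper bounds with the constructions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m\leq 2t$, Theorem~\ref{thm:upper} gives $C\leq F(t)=0$. The other zero case, and all the upper bounds, follow from Theorems~\ref{thm:upper} and~\ref{thm:upper2}. The lower bound in (c) is Theorem~\ref{thm:full}. For the remaining cases, let $k=\lceil\epsilon n\rceil$ with $\epsilon$ small and fixed. We construct codes of rate $C-O(\epsilon n^2)$, which suffices after rescaling $\epsilon$.

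For (b), apply Lemma~\ref{lem:gab} with $r=\lfloor m/2\rfloor-k$ and $\kappa_0=0$. For (d), apply it with $r=z$ and $\kappa_0=z+t-n+k$. In both cases the rate is as required, and the error probability is $q^{-\Omega(n)}$.

For (a), put $\hat r=\max\{r^*,z+t\}$, so that $\hat r<r_0$. We claim that
\begin{equation}\label{eq:strict}
z+t<n,\qquad \hat r<m-\hat r+z,\qquad z(m-\hat r)<F(\hat r).
\end{equation}
The first inequality holds because $r_0<n$. The second holds for $\hat r=r^*$ because $2r^*\leq m-t$, and for $\hat r=z+t$ because $\hat r<m-t$. The third holds because $z(m-\hat r)\leq S(\hat r)<F(\hat r)$, by Lemma~\ref{lem:FS}.

If $2t+z<n$, take $d=0$ and $r=h=\min\{\lceil\hat r\rceil+2k,\,n-t-k\}$. Otherwise take $r=\lceil\hat r\rceil+2k$ and $h=n-t-k$. In both cases $r=\hat r+O(k)$ and $h=\min\{\hat r,n-t\}+O(k)$. So $h(M-t)=F(\hat r)+O(kn)$.

The inequalities~\eqref{eq:strict} are strict and homogeneous in the parameters. It follows that \eqref{eq:C1}--\eqref{eq:C3} hold for small $\epsilon$ and large $n$. So Theorem~\ref{thm:code} gives a code of rate $F(\hat r)-O(\epsilon n^2)$.

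Here $a=O(\epsilon^{-2})$ is bounded and $j=O(n^2)$. If $d=0$, the error probability is $q^{-\Omega(n)}$. If $d>0$, taking $K=n^{b+3}$ gives error probability $O(n^{-b-1})$, for any fixed positive integer $b$. In both cases the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
The two inequalities together say that $z+t\leq r^*$. When they hold, $m>2t$ and Theorem~\ref{thm:main}(a) gives $C=F(r^*)$. Suppose that they fail. If $m\leq 2t$, then $C=0<F(r^*)$. If $m>2t$, then $r^*<\min\{z+t,r_0\}<m-t$, so Theorem~\ref{thm:upper} and Lemma~\ref{lem:FS} give $C<F(r^*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:blind}]
If $m>2t$, then $t<r_0$. So Theorem~\ref{thm:main}(a) applies and gives the formula. To handle a fixed message known to the adversary, let $u_1$ be the message and let the encoder choose $u_0$ uniformly. As $z=0$, this costs only $kM=O(\epsilon n^2)$ symbols. The last sentence of Theorem~\ref{thm:code} gives the result.
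\end{proof}

\section{Conclusion}\label{sec:conc}

We have found exactly when the capacity of the AMMC survives the replacement of uniform errors by arbitrary ones. For errors that are independent of the input, we have found the capacity for all parameters and attained it with efficient codes. For an adversary who reads packets, we have done the same outside two ranges of parameters, which we leave open.

\begin{problem}
Is the upper bound $F(r_0)$ in Theorem~\ref{thm:main}(c) the capacity?
\end{problem}
At rank $r_0$ the bounds $F$ and $S$ are tight together. An optimal code would seem to need nearly the minimum distance of a Gabidulin code, as well as the list sizes of a random code.

\begin{problem}
What is the capacity when $z+t\geq n$, $2t<n$ and $2t<m<2z$?
\end{problem}
Lemma~\ref{lem:gab} and Theorem~\ref{thm:upper} give bounds in this range, but they do not meet in general.

\begin{problem}
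Can the codes in Theorem~\ref{thm:main}(a) be constructed deterministically? Can their error probability be made exponentially small when $2t+z\geq n$, while keeping polynomial-time decoding?
\end{problem}
Our decoder tries all $K$ values of $s$, and our error bound contains a term proportional to $1/K$. A way of finding $s$ without search would remove this trade-off.

\end{document}
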